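\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[$F$-polynomials and transfinite diameter]{A short proof of the
Coman--Poletsky theorem on $F$-polynomials and transfinite diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coman and Poletsky showed that the transfinite diameter of a compact set
$K\subset\mathbb C$ governs the optimal norms of Pad\'e interpolation by
$F$-polynomials with frequencies in $K$. We give a short proof of their theorem,
with the same hypotheses and constants. It uses no determinants, no symmetric
function theory and no Chebyshev polynomials, and about the transfinite diameter
it needs only the definition. The method also gives their error estimate for the
interpolants, with a slightly smaller constant.
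\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

When a holomorphic function is approximated by a sum of exponentials, it is
natural to ask how large the coefficients have to be. Coman and Poletsky
\cite{CP} answered this question for Pad\'e interpolation at the origin. In place
of $e^z$ they allow any entire function $F$ whose derivatives $F_k=F^{(k)}(0)$
satisfy
\begin{equation}\label{e:F}
1\leq|F_k|\leq\Gamma,\qquad k\geq0,
\end{equation}
for some constant $\Gamma$. We fix such a function and keep their notation.

Let $q=(q_1,\dots,q_m)$ have distinct complex entries. An
{\em $F$-polynomial} with frequencies in $q$ is a function
\begin{equation}\label{e:f}
f(z)=\sum_{j=1}^mc_jF(q_jz),\qquad\text{with norm}\quad
\|f\|_\infty=\max_j|c_j|.
\end{equation}
For $g$ holomorphic near $0$, exactly one such function satisfies $f-g=O(z^m)$
(see Section \ref{S:norms}). It is denoted by $T_{F,q}g$. Write
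$D_R=\{|z|<R\}$ and $\Delta=\overline D_1$, and let $A(\Delta)$ be the disk
algebra with the uniform norm $\|\cdot\|_\Delta$. The size of the coefficients is
measured by
\[
t(q)=\sup_{g\in A(\Delta),\ \|g\|_\Delta\leq1}\|T_{F,q}g\|_\infty,\qquad
\varepsilon(q)=\min_{\|f\|_\infty=1}\|f\|_\Delta,
\]
where $f$ is as in (\ref{e:f}). Given an infinite compact set
$K\subset\overline D_M$, put
\[
t_m=\inf t(q),\qquad\varepsilon_m=\sup\varepsilon(q),
\]
where $q$ runs over the $m$-tuples of distinct points of $K$. The main theorem of
Coman and Poletsky \cite[Theorem 4.1]{CP} says that
$1\leq t_m\varepsilon_m\leq\Gamma e^{2M}$ and
\[
\lim_{m\to\infty}m\,\varepsilon_m^{1/m}=\lim_{m\to\infty}m\,t_m^{-1/m}=e\,d(K),
\]
with $d(K)$ the transfinite diameter. They call this limit the exponential
capacity of $K$. We prove their result as Theorem \ref{T:main}.

As in \cite{CP}, the argument passes through the quantities
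\[
\gamma_i(q)=\prod_{j\neq i}|q_i-q_j|,\qquad\gamma(q)=\min_i\gamma_i(q).
\]
The proof in \cite{CP}, which is the only earlier one known to us, has three
ingredients. The upper bound for $t(q)$ comes from a formula for the inverse of a
Vandermonde matrix. The upper bound for $\varepsilon(q)$ comes from the expression
of complete symmetric polynomials as quotients of generalized Vandermonde
determinants. The passage from $\gamma(q)$ to $d(K)$ uses Chebyshev polynomials
and Fekete's theorem that the Chebyshev constant equals the transfinite diameter.

We need none of these. In Theorem \ref{T:norms} the two upper bounds are read off
from the binomial expansions of $(\zeta+M)^{m-1}$ and $(\zeta-M)^{-m}$. In Lemma
\ref{L:beta} we reach $d(K)$ by observing that, when $K$ has diameter at most $1$,
deleting a point from $q$ cannot decrease $\gamma(q)$. This step involves only
distances. Section \ref{S:conv}, which is not needed for the main theorem, proves
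the error estimate \cite[Theorem 3.1]{CP} without the Schur polynomials and the
count of Young tableaux used there.

Several ideas below are borrowed. From \cite{CP} we take the reduction to
$\gamma(q)$, the inequality $t(q)\varepsilon(q)\geq1$, the upper bound in Lemma
\ref{L:beta} and, up to a scalar, the test function in Theorem \ref{T:norms}. The
binomial sums at the end of our estimates also occur there. Passing to power sums
is the classical method of Prony (see \cite{CD}), and isolating one term by a
polynomial that vanishes at the other nodes is familiar from Tur\'an's work
\cite{T}. The test function is a divided difference, whose description by partial
fractions is standard \cite{dB}. The limit in Lemma \ref{L:beta} is implicit in
\cite{CP}, and we believe that it goes back to Leja \cite{L}. Our proof of it ends
with the usual Tauberian argument for monotone sequences
(cf.\ \cite[\S1.7]{BGT}). Changing the nodes one at a time, as in Section
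\ref{S:conv}, is a known device for divided differences
(cf.\ \cite[\S10]{dB}). No result from these sources is assumed in the proofs.

\section{Preliminaries}\label{S:prelim}

\subsection{Majorants}
For polynomials, or Laurent expansions of rational functions at infinity, write
$\sum a_k\zeta^k\ll\sum b_k\zeta^k$ if $|a_k|\leq b_k$ for every integer $k$. Such
relations can be multiplied. If $|x|\leq M$, then $\zeta-x\ll\zeta+M$ and
$(\zeta-x)^{-1}\ll(\zeta-M)^{-1}$. So for $x_j\in\overline D_M$,
\begin{align}
\prod_{j=1}^n(\zeta-x_j)&\ll(\zeta+M)^n
=\sum_{k=0}^n\binom nkM^{n-k}\zeta^k,\label{e:plus}\\
\prod_{j=1}^{n+1}\frac1{\zeta-x_j}&\ll\frac1{(\zeta-M)^{n+1}}
=\sum_{k=n}^\infty\binom knM^{k-n}\zeta^{-k-1}.\label{e:minus}
\end{align}

\subsection{Transfinite diameter}
Let $K\subset\mathbb C$ be an infinite compact set. Put
\[
V(q)=\prod_{i<j}|q_i-q_j|,\qquad V_m=\max_{q\in K^m}V(q),\qquad
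\beta_m=\max_{q\in K^m}\gamma(q).
\]
By definition $d(K)=\lim V_m^{2/(m(m-1))}$, or equivalently
$d(K)=\lim V_m^{2/m^2}$.

\begin{Lemma}\label{L:beta}
We have $\lim_{m\to\infty}\beta_m^{1/m}=d(K)$.
\end{Lemma}

\begin{proof}
Write $d=d(K)$. From $\gamma(q)^m\leq\prod_i\gamma_i(q)=V(q)^2$ we get
$\limsup\beta_m^{1/m}\leq d$, so we may assume $d>0$. Dilating $K$ by $\rho>0$
multiplies $d$ by $\rho$ and $\beta_m$ by $\rho^{m-1}$, so we may also assume that
$K$ has diameter at most $1$.

Given $q\in K^{m+1}$, delete a point $q_i$ with $\gamma_i(q)=\gamma(q)$ and call
the resulting $m$-tuple $q'$. Then $V(q)=\gamma(q)V(q')$. Also
$\gamma(q)\leq\gamma(q')$, because each remaining product $\gamma_j$ has lost a
factor that is at most $1$. Hence
\[
V_{m+1}\leq\beta_{m+1}V_m,\qquad\beta_{m+1}\leq\beta_m,
\]
and therefore $V_{m+k}\leq\beta_m^kV_m$ for all $k\geq1$. Fix $\delta>0$ and take
$k=\lceil\delta m\rceil$. Since $m^{-2}\log V_m\to\frac12\log d$,
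\[
\frac{\log\beta_m}m\geq\frac{\log V_{m+k}-\log V_m}{km}\longrightarrow
\frac{(1+\delta)^2-1}{2\delta}\log d=\Bigl(1+\frac\delta2\Bigr)\log d.
\]
Letting $\delta\to0$ gives $\liminf\beta_m^{1/m}\geq d$.
\end{proof}

\section{Norms of the interpolation operators}\label{S:norms}

For $f$ as in (\ref{e:f}) we have
\[
f^{(k)}(0)=F_ks_k,\qquad\text{where}\quad s_k=\sum_{j=1}^mc_jq_j^k.
\]
Let $p_i(\zeta)=\prod_{j\neq i}(\zeta-q_j)=\sum_{k=0}^{m-1}a_{ik}\zeta^k$. Then
$|p_i(q_i)|=\gamma_i(q)>0$ and
\begin{equation}\label{e:c}
c_i\,p_i(q_i)=\sum_{j=1}^mc_j\,p_i(q_j)=\sum_{k=0}^{m-1}a_{ik}s_k.
\end{equation}
In particular the linear map $(c_j)\mapsto(f^{(k)}(0))_{k<m}$ of $\mathbb C^m$ to
itself is injective, hence bijective. Thus $\|f\|_\infty$ and $T_{F,q}$ are well
defined.

The following estimates are those of \cite[Theorem 3.2]{CP}.

\begin{Theorem}\label{T:norms}
If $q_1,\dots,q_m\in\overline D_M$ are distinct, then
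\begin{equation}\label{e:chain}
\frac{e^{-M}\gamma(q)}{(m-1)!}\leq\frac1{t(q)}\leq\varepsilon(q)\leq
\frac{\Gamma e^M\gamma(q)}{(m-1)!}\,.
\end{equation}
In addition, $t(q)\geq(m-1)!/(\Gamma\gamma(q))$.
\end{Theorem}

\begin{proof}
Put $n=m-1$. If $\|g\|_\Delta\leq1$ and $f=T_{F,q}g$, then $|s_k|\leq k!$ for
$k\leq n$, by Cauchy's estimates and (\ref{e:F}). So (\ref{e:c}) and
(\ref{e:plus}) give, for every $i$,
\[
|c_i|\gamma(q)\leq\sum_{k=0}^n\binom nkM^{n-k}k!
=n!\sum_{k=0}^n\frac{M^{n-k}}{(n-k)!}\leq n!\,e^M.
\]
This is the first inequality in (\ref{e:chain}). The second holds because every
$f$ as in (\ref{e:f}) satisfies $T_{F,q}f=f$, so that
$\|f\|_\infty\leq t(q)\|f\|_\Delta$.

For the third, let $f$ have the coefficients $c_j=1/p_j(q_j)$. Then
$\|f\|_\infty=1/\gamma(q)$ and, by partial fractions,
\begin{equation}\label{e:pf}
\sum_{k=0}^\infty s_k\zeta^{-k-1}=\sum_{j=1}^m\frac{c_j}{\zeta-q_j}
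=\prod_{j=1}^m\frac1{\zeta-q_j}\,,\qquad|\zeta|>M.
\end{equation}
Hence (\ref{e:F}) and (\ref{e:minus}) give
\[
\frac{\varepsilon(q)}{\gamma(q)}\leq\|f\|_\Delta
\leq\Gamma\sum_{k=0}^\infty\frac{|s_k|}{k!}
\leq\Gamma\sum_{k=n}^\infty\binom kn\frac{M^{k-n}}{k!}=\frac{\Gamma e^M}{n!}\,.
\]

Finally, (\ref{e:pf}) shows that $s_k=0$ for $k<n$ and $s_n=1$. So
$f=T_{F,q}(F_nz^n/n!)$, and $1/\gamma(q)\leq t(q)\Gamma/n!$.
\end{proof}

\section{Exponential capacity}\label{S:cap}

We can now prove the main theorem.

\begin{Theorem}[Coman--Poletsky]\label{T:main}
Let $K\subset\overline D_M$ be an infinite compact set. Then
$1\leq t_m\varepsilon_m\leq\Gamma e^{2M}$ for all $m\geq1$, and
\[
\lim_{m\to\infty}m\,\varepsilon_m^{1/m}=\lim_{m\to\infty}m\,t_m^{-1/m}=e\,d(K).
\]
\end{Theorem}

\begin{proof}
Taking suprema over $q$ in (\ref{e:chain}) gives
\[
\frac{e^{-M}\beta_m}{(m-1)!}\leq\frac1{t_m}\leq\varepsilon_m\leq
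\frac{\Gamma e^M\beta_m}{(m-1)!}\,.
\]
The outer terms are positive and have ratio $\Gamma e^{2M}$, which proves the
first claim. The limits follow from Lemma \ref{L:beta}, since
$m/((m-1)!)^{1/m}\to e$.
\end{proof}

\begin{Remark}
In \cite{CP} the numbers $t_m$ and $\varepsilon_m$ are written as a minimum and a
maximum, and they are indeed attained. On tuples with distinct entries, $1/t$ is
continuous by (\ref{e:c}), and $\varepsilon$ is continuous as a minimum over a
fixed compact set of coefficients. By (\ref{e:chain}), both extend continuously by
$0$ to the rest of the compact set $K^m$. With this extension finite sets $K$ are
covered too. The bounds on $t_m\varepsilon_m$ hold with the same proof whenever
$K$ has at least $m$ points, and both limits equal $0=e\,d(K)$.
\end{Remark}

\section{Convergence of the interpolants}\label{S:conv}

The same two majorants control the interpolation error. In
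\cite[Theorem 3.1]{CP} the next estimate appears with $e^{2Mr}$ in place of
$e^{M|z|}(e^{Mr}-1)$.

\begin{Theorem}\label{T:conv}
Suppose that $q_1,\dots,q_m\in\overline D_M$ are distinct, $g$ is holomorphic in
$D_R$, and $|z|<r<R$. Then
\[
|g(z)-T_{F,q}g(z)|\leq\Bigl(\frac{|z|}r\Bigr)^m
\Bigl(\frac r{r-|z|}+\Gamma e^{M|z|}(e^{Mr}-1)\Bigr)\max_{|w|=r}|g(w)|.
\]
\end{Theorem}

\begin{proof}
Replacing $g(w)$, $q$, $M$, $z$ by $g(rw)$, $rq$, $rM$, $z/r$ and normalizing $g$,
we may assume that $r=1$ and $\|g\|_\Delta\leq1$. Let $c_j$ and $s_k$ belong to
$f=T_{F,q}g$. As before, $|s_k|\leq k!$ for $k<m$. Since
\[
|g(z)-f(z)|\leq\sum_{k=m}^\infty\Bigl(1+\Gamma\,\frac{|s_k|}{k!}\Bigr)|z|^k,
\]
it suffices to show that
\begin{equation}\label{e:tail}
\frac{|s_k|}{k!}\leq(e^M-1)\frac{M^{k-m}}{(k-m)!}\,,\qquad k\geq m.
\end{equation}

For $|x|\leq M<|\zeta|$ and $0\leq i\leq m$ let
\[
\Phi_i=\Bigl(\frac x\zeta\Bigr)^{m-i}\prod_{j\leq i}\frac{x-q_j}{\zeta-q_j}\,.
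\]
The identity
$\frac x\zeta-\frac{x-q_i}{\zeta-q_i}=\frac{q_i(\zeta-x)}{\zeta(\zeta-q_i)}$ gives
$(\Phi_{i-1}-\Phi_i)/(\zeta-x)=u_i(x)/v_i(\zeta)$ for $1\leq i\leq m$, where
\[
u_i(x)=q_ix^{m-i}\prod_{j<i}(x-q_j),\qquad
v_i(\zeta)=\zeta^{m-i+1}\prod_{j\leq i}(\zeta-q_j).
\]
At $x=q_l$ we have $\Phi_m=0$ and
$\Phi_0/(\zeta-x)=\sum_{k\geq m}q_l^k\zeta^{-k-1}$. Summing over $i$, and then
over $l$ with weights $c_l$, we obtain
\begin{equation}\label{e:tel}
\sum_{k=m}^\infty s_k\zeta^{-k-1}=\sum_{i=1}^m\frac{b_i}{v_i(\zeta)}\,,\qquad
b_i=\sum_{l=1}^mc_lu_i(q_l).
\end{equation}

Write $u_i(x)=\sum_{k<m}u_{ik}x^k$, so that $b_i=\sum_{k<m}u_{ik}s_k$. By
(\ref{e:plus}) we have $u_i(x)\ll Mx^{m-i}(x+M)^{i-1}$, and these majorants add up
to $(x+M)^m-x^m$. Thus
\[
\sum_{i=1}^m|b_i|\leq\sum_{k=0}^{m-1}\binom mkM^{m-k}k!\leq m!\,(e^M-1).
\]
Each $v_i$ is monic of degree $m+1$ with zeros in $\overline D_M$. So
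(\ref{e:tel}) and (\ref{e:minus}) give
$|s_k|\leq m!\,(e^M-1)\binom kmM^{k-m}$ for $k\geq m$, which is (\ref{e:tail}).
\end{proof}

\end{document}
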